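\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}{Invariant}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\kest}{\hat{k}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1.}}

\title{Parallel Batch-Dynamic $k$-Core Decomposition\\ with Worst-Case Work and Approximation Factor $2+\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fastest known algorithms for maintaining approximate coreness values have amortized bounds, so a single small batch of updates can be very expensive. The best parallel algorithm without amortization, by Ghaffari and Koo, needs $O(\log^9 n)$ work per update and has one-sided approximation factor $4+\eps$.

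We give a parallel batch-dynamic algorithm with one-sided factor $2+\eps$ that processes \emph{every} batch $\B$ in $O(|\B|\log^2 n)$ work and $O(\log^3 n)$ depth. It is deterministic on a machine with fetch-and-add, and the same bounds hold with high probability without that instruction. The work bound of Liu, Shi, Yu, Dhulipala and Shun [SPAA '22] thus holds without amortization, with an approximation factor that is essentially optimal under the OMv conjecture. The algorithm also maintains a $(1+\eps)$-approximation of the densest subgraph value, for which the best worst-case bound was $O(\log^3 n\log\alpha)$ even sequentially.

In two settings we lower the work to $O(|\B|\log n)$ for every batch, matching the amortized bound of De Man, Dhulipala, Gowda and Wang. We do so deterministically in graphs of bounded degree, and in expectation for the vertices of coreness $\Omega(\log n)$ in any graph.
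\end{abstract}

\section{Introduction}

Much of the analysis of a large network comes down to locating its tightly knit parts, and the $k$-core decomposition is one of the cheapest ways to do so. It gives each vertex a \emph{coreness}, the largest $k$ such that the vertex lies in a subgraph of minimum degree $k$. In a static graph, these values are found in linear time by repeatedly removing a vertex of smallest degree~\cite{MB83}.

Coreness is harder to follow in a changing graph, because one edge can alter the value of every vertex. Fast dynamic algorithms therefore keep estimates. In the \emph{batch-dynamic} setting the updates arrive in batches, and each batch is to be processed with little work per update and polylogarithmic depth. Liu, Shi, Yu, Dhulipala and Shun~\cite{LSYDS22} gave the first such algorithm. Its estimates are within a factor $2+\eps$ of the coreness in either direction, which is a factor $4+O(\eps)$ once they are scaled to be lower bounds. It uses $O(\log^2 n)$ amortized work per update.

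That theorem has since been strengthened in two separate directions. De Man, Dhulipala, Gowda and Wang~\cite{DDGW26} reached the one-sided factor $2+\eps$ with $O(\log n)$ expected amortized work. Ghaffari and Koo~\cite{GK25} removed the amortization, at the price of $O(\log^9 n)$ work per update and with the factor still $4+\eps$. Amortization matters more here than it does sequentially. If a batch of ten edges can trigger work proportional to the whole graph, low depth gives no useful bound on its running time on a fixed number of processors.

This paper obtains the factor $2+\eps$ with $O(\log^2 n)$ work per update in the worst case. It also obtains $O(\log n)$ work per update, again without amortization, when degrees are bounded or coreness is large.

Section~\ref{sec:prelims} fixes definitions, Section~\ref{sec:tech} states the results and the ideas behind them, and Section~\ref{sec:related} compares them with earlier work. Section~\ref{sec:main} contains the general algorithm, and Section~\ref{sec:log} the two cases with logarithmic work.

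\section{Preliminaries}\label{sec:prelims}

The graph $G=(V,E)$ is simple and undirected. It has a fixed set of $n$ vertices and currently $m$ edges, and it starts with no edges. We write $(x)_+=\max(x,0)$. The parameter $\eps\in(0,1]$ is a constant, and we assume that $n$ is large in terms of $\eps$.

\begin{definition}[Coreness]
The \emph{$k$-core} is the largest subgraph of minimum degree at least $k$. The \emph{coreness} $k(v)$ is the largest $k$ whose $k$-core contains $v$.
\end{definition}

\begin{definition}[One-Sided Approximation]
Estimates $\kest(v)$ form a \emph{one-sided $c$-approximation} if $k(v)/c\le \kest(v)\le k(v)$ for all $v$.
\end{definition}

Multiplying such estimates by $\sqrt c$ gives a $\sqrt c$-approximation in the two-sided sense of~\cite{LSYDS22}. We use the standard \emph{peeling order}~\cite{MB83}: an ordering of $V$ in which coreness is nondecreasing and each vertex $v$ has at most $k(v)$ later neighbors. The \emph{densest subgraph value} is $\rho=\max_{S\ne\emptyset}|E(S)|/|S|$. It is at most the arboricity $\alpha$.

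\myparagraph{Model Definitions}
A batch $\B$ is a nonempty set of valid insertions and deletions of distinct edges. We use the work-depth model~\cite{JaJa92} with $O(\log n)$-bit words and concurrent reads and writes, and we assume that uninitialized memory is allocated in constant time. A bound is \emph{worst-case} if it holds for each batch separately. \emph{With high probability} (w.h.p.)\ means with probability at least $1-n^{-c}$ for any chosen constant $c$.

Prefix sums and filters on $s$ items take $O(s)$ work and $O(\log n)$ depth~\cite{JaJa92}. We also need to \emph{group} $s$ items by key, where each key names a memory cell. With a fetch-and-add instruction this has the same cost, deterministically. Each item obtains its rank from a counter in its cell, and a prefix sum over the items of rank zero places the groups. Section~\ref{sec:eff} explains how to do without this instruction.

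\section{Technical Overview}\label{sec:tech}

Table~\ref{tab:results} compares our bounds with earlier ones. All of our algorithms store their estimates explicitly.

\begin{table}[t]
\centering\small
\caption{Dynamic coreness for constant $\eps$. Factors are one-sided, work is per update, and depth is per batch. Randomization is discussed in the text.}\label{tab:results}
\begin{tabular}{lllll}
\toprule
Algorithm & Factor & Work & Guarantee & Depth\\
\midrule
Liu et al.~\cite{LSYDS22} & $4+\eps$ & $O(\log^2 n)$ & amortized & $O(\log^2 n\log\log n)$\\
De Man et al.~\cite{DDGW26} & $2+\eps$ & $O(\log n)$ & amortized & $O(\log^4 n)$\\
Ghaffari and Koo~\cite{GK25} & $4+\eps$ & $O(\log^9 n)$ & worst-case & $O(\log^7 n)$\\
Via local density~\cite{CHR24} & $2+\eps$ & $O(\log^4 n)$ & worst-case & sequential\\
\midrule
Theorem~\ref{thm:main} & $2+\eps$ & $O(\log^2 n)$ & worst-case & $O(\log^3 n)$\\
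Theorem~\ref{thm:degree} (bounded degree) & $2+\eps$ & $O(\log n)$ & worst-case & $O(\log^3 n)$\\
Theorem~\ref{thm:large} (coreness $\Omega(\log n)$) & $2+\eps$ & $O(\log n)$ & expected worst-case & $O(\log^3 n)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[Worst-Case Batch-Dynamic $k$-Core Decomposition]\label{thm:main}
A one-sided $(2+\eps)$-approximation of all coreness values can be maintained with $O(|\B|\log^2 n)$ work and $O(\log^3 n)$ depth for every batch $\B$. The space is $O(m\log n+n\log^2 n)$, and initialization takes $O(n\log^2 n)$ work. The algorithm is deterministic given fetch-and-add. Without it, the work and depth bounds hold w.h.p.\ against an adaptive adversary, and the estimates are always correct.
\end{theorem}

On one processor, this is a deterministic algorithm with $O(\log^2 n)$ worst-case update time.

\begin{corollary}[Densest Subgraph Value and Orientation]\label{cor:density}
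Within the same bounds, one can maintain a $(1+\eps)$-approximation of the current value of $\rho$, and an orientation with out-degrees at most $(2+\eps)\rho$. The orientation is implicit: the direction of an edge is read from its record in constant time.
\end{corollary}

The natural target is the bound of~\cite{DDGW26} without amortization, that is, $O(\log n)$ worst-case work per update in every graph. We do not reach it in general. We do reach it in the following two cases.

\begin{theorem}[Bounded Degree]\label{thm:degree}
If the maximum degree never exceeds a given constant $\Delta$, a one-sided $(2+\eps)$-approximation can be maintained deterministically with $O(|\B|\log n)$ work and $O(\log^3 n)$ depth for every batch, in $O(n)$ space. Fetch-and-add is not needed.
\end{theorem}

\begin{theorem}[Large Coreness]\label{thm:large}
Against an oblivious adversary, every batch can be processed in $O(|\B|\log n)$ expected work, with the depth bound of Theorem~\ref{thm:main}, so that the following holds w.h.p.\ after the batch. Every vertex has $\kest(v)\le k(v)$, and every vertex whose coreness exceeds a sufficiently large constant times $\log n$ has $k(v)\le(2+\eps)\kest(v)$.
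\end{theorem}

\myparagraph{Edges that lose weight}
The amortized algorithms repair their invariants until no violation is left, and a potential function pays for the long repairs. We need a repair that can stop after a fixed budget. For each of $O(\log n)$ density thresholds we keep an orientation of a multigraph in which the \emph{edges}, as well as the vertices, have one of $K=O(\log n)$ levels. The weight of an edge falls linearly with its level. An overloaded vertex lifts one of its edges by one level, and may hand it to the other endpoint. Either way, exactly $1/K$ units of overload disappear. A similar step removes underload. These steps make progress in every graph, dense or sparse, so no bound on the arboricity is needed.

\myparagraph{Spending the budget}
One inserted edge of the multigraph adds at most one unit of overload, so $O(K)$ steps remove as much as it brought. What remains is to stop the overload from piling up on a few vertices. We keep the total overload above height $t$ below a bound that decreases geometrically in $t$, and we restore all these bounds at once in $O(\log^2 n)$ rounds. This leaves an additive error of $O(\log n)$. For a threshold $\theta$, we make that error negligible by using $O(1+\theta^{-1}\log n)$ copies of each edge. These multiplicities sum to $O(\log n)$ over all thresholds, so the thresholds and the copies together cost only one logarithmic factor.

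\myparagraph{Packets}
When degrees are bounded, the overload of an update can be carried in $O(1)$ packets that never split. Each move of a packet either takes it one level down or absorbs an $\Omega(1/K)$ part of it. All overload is then removed within the batch, and no additive error arises.

\section{Comparisons with Other Related Work}\label{sec:related}

\paragraph{Dynamic Coreness}
Level structures for dense subgraphs go back to Bhattacharya et al.~\cite{BHNT15}. Sun et al.~\cite{SCS20} gave a sequential algorithm for approximate coreness with polylogarithmic amortized time. Compared with the main theorem of Liu et al.~\cite{LSYDS22}, Theorem~\ref{thm:main} removes the amortization and halves the one-sided factor. Its depth equals that of their deterministic variant and exceeds that of their randomized one, and its space has an extra $\log n$ factor on $m$. The amortized work of De Man et al.~\cite{DDGW26} remains smaller than the work in Theorem~\ref{thm:main}. Couto and Fernandes~\cite{CF25} showed that, under the OMv conjecture, no constant one-sided factor below $2$ is possible with polylogarithmic update and query time.

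\paragraph{Balanced Fractional Orientations}
Sawlani and Wang~\cite{SW20} and Chekuri et al.~\cite{CCH24} maintain the densest subgraph value by replicating edges and keeping neighboring loads close. The worst-case update time of the latter is $O(\log^3 n\log\alpha)$. Christiansen et al.~\cite{CHR24} deduce a $(1+\eps)$-approximation of every vertex's local density in $O(\log^4 n)$ worst-case time. Local density is within a factor two of coreness, which gives the corresponding row of Table~\ref{tab:results}. De Man et al.\ also derive their factor $2+\eps$ from a balanced fractional orientation. We take edge replication and this route to the approximation factor from these papers, and Lemma~\ref{lem:cert} is a variant of their arguments.

\paragraph{Low Out-Degree Orientations}
Given a fixed bound $c$ on the arboricity, Berglin and Brodal~\cite{BB20} maintain out-degree $O(c+\log n)$ in $O(\log n)$ worst-case time. Their analysis uses a counter game in the tradition of Dietz and Sleator~\cite{DS87}. Blelloch et al.~\cite{BBD26} made it batch-parallel by flipping \emph{skylines}, sets of edges taken from the vertices of highest out-degree, and by recursing on batches of half the size. With replication they obtain out-degree $O(c)$ in $O(\log^2 n)$ expected worst-case work. These two papers are the closest to ours in technique. The first phase of Algorithm~\ref{alg:repair} selects skylines, and its second phase plays the role of their recursion.

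Their progress measure, however, compares with an offline orientation of out-degree $O(c)$. It needs the bound $c$, loses a constant factor, and certifies no lower bound on density. Our weights replace that measure, and this is what allows coreness estimates with factor $2+\eps$. Recent sublogarithmic amortized bounds for orientations~\cite{HW26,DENS26} also assume a fixed bound on the arboricity.

\section{Batch-Dynamic $k$-Core Decomposition}\label{sec:main}

\subsection{Algorithm Overview}\label{sec:overview}

Fix a constant $\delta\le\eps/40$ with $1/\delta$ an integer, and put
\[
L=\lceil\log_{1+\delta}n\rceil+1,\qquad K=(2L+2)/\delta .
\]
We use thresholds $\theta_1<\dots<\theta_N$. Here $\theta_1=1/4$, the threshold $\theta_{i+1}$ is the largest multiple of $\delta/8$ not exceeding $(1+\delta)\theta_i$, and $\theta_N$ is the first threshold that is at least $2n$. Consecutive ratios lie in $[1+\delta/2,1+\delta]$, so $N=O(\log n)$ and $\sum_i1/\theta_i=O(1)$. For each threshold, an independent structure maintains the following object.

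\begin{definition}[Certificate]\label{def:cert}
A \emph{$\theta$-certificate} gives each vertex an integer level $\ell(v)\ge0$, and each edge $uv$ two shares $x_{uv}(u),x_{uv}(v)\ge0$. Writing $x(v)$ for the sum of the shares of $v$, it requires:
\begin{enumerate}
\item[(C1)] $1-\delta\le x_{uv}(u)+x_{uv}(v)\le1$;
\item[(C2)] if $x_{uv}(u)>0$, then $\ell(v)\ge\ell(u)-1$;
\item[(C3)] if $\ell(v)\ge1$, then $x(v)\ge(1-3\delta)\theta$;
\item[(C4)] if $\ell(v)\le2L$, then $x(v)\le(1+3\delta)\theta$.
\end{enumerate}
A vertex is \emph{high} if $\ell(v)\ge L$.
\end{definition}

Section~\ref{sec:estimate} shows that the number of thresholds for which a vertex is high determines its coreness up to a factor $2+\eps$. Until then we consider a single threshold $\theta\in[1/4,4n]$.

\subsection{Detailed Algorithm}

Let $c_t=n^4(2/3)^t$, and let $R=O(\log n)$ be the least integer with $c_R<1$. Put
\[
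M=\Big\lceil\frac{R+1}{\delta\theta}\Big\rceil,\qquad C=\theta M .
\]
Then $R+1\le\delta C$, and $6M\le n^2$ because $n$ is large.

Each edge is replaced by $M$ \emph{copies}. A copy $e$ is directed from its \emph{tail} to its \emph{head}. It has a level $\ell(e)\in\{0,\dots,K\}$ and \emph{weight} $1-\ell(e)/K$. Each vertex has a level $\ell(v)\in\{0,\dots,K-1\}$, initially $0$. Its \emph{load} $W(v)$ is the total weight of the copies with tail $v$.

\begin{invariant}[Levels]\label{inv:levels}
Every copy $e$ with tail $u$ and head $v$ satisfies $\ell(u)\le\ell(e)\le\ell(u)+2$ and $\ell(e)\le\ell(v)+1$.
\end{invariant}

The \emph{overload} and \emph{underload} of a vertex are
\[
r^+(v)=W(v)-C,\qquad
r^-(v)=\begin{cases}\big(1-2\delta+\delta\,\ell(v)/K\big)C-W(v)&\text{if }\ell(v)\ge1,\\ 0&\text{if }\ell(v)=0.\end{cases}
\]
For a sign $\sigma\in\{+,-\}$ and an integer $t\ge0$, define
\[
X^\sigma(t)=\sum_v\big(r^\sigma(v)-t\big)_+,\qquad Q^\sigma(t)=\sum_v\big(\lfloor r^\sigma(v)\rfloor-t\big)_+ .
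\]
The function $X^\sigma$ is convex in $t$, and
\begin{equation}\label{eq:XQ}
X^\sigma(t+1)\le Q^\sigma(t)\le X^\sigma(t).
\end{equation}

\begin{invariant}[Profile]\label{inv:profile}
Between batches, $X^\sigma(t)\le c_t$ for both signs and all $t\in\{0,\dots,R\}$.
\end{invariant}

The case $t=0$ holds in every state, since $X^+(0)\le Mn^2$ and $X^-(0)\le nC\le4Mn^2$. The case $t=R$ implies that every overload and underload is less than $R+1\le\delta C$.

\myparagraph{Update}
To process a batch, we remove the copies of the deleted edges. We direct each copy of an inserted edge out of an endpoint of smaller or equal level, and give it the level of that endpoint. This preserves Invariant~\ref{inv:levels}. It raises each $X^\sigma(t)$ by at most
\[
\beta=M|\B|.
\]
We then call $\textsc{Repair}(+,\beta)$ and $\textsc{Repair}(-,\beta)$.

\myparagraph{Rounds}
A repair is a sequence of \emph{rounds}. A round has a sign $\sigma$, an integer \emph{floor} $\tau\ge0$, and integer \emph{quotas}
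\begin{equation}\label{eq:quota}
0\le a(v)\le\big(\lfloor r^\sigma(v)\rfloor-\tau\big)_+ .
\end{equation}
A vertex is \emph{active} if its quota is positive at the start of the round. Algorithms~\ref{alg:up} and~\ref{alg:down} give the two kinds of round. Each loop marked ``in parallel'' finishes before the next one starts.

\begin{algorithm}[t]
\caption{Round of sign $+$ with quotas $a$}\label{alg:up}
\begin{algorithmic}[1]
\For{three passes}
\For{each $u$ with $a(u)>0$, in parallel}
\State Select $a(u)$ copies with tail $u$ and level $\ell(u)$, or all such copies if there are fewer.
\State Subtract the number selected from $a(u)$.
\EndFor
\For{each selected copy $e$, with tail $u$ and head $v$, in parallel}
\State Increase $\ell(e)$ by one. If $\ell(v)<\ell(u)$, reverse $e$.
\EndFor
\For{each $u$ that still has $a(u)>0$, in parallel}
\State Increase $\ell(u)$ by one.
\EndFor
\EndFor
\end{algorithmic}
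\end{algorithm}

For example, let $K=100$, and suppose that a vertex on level $30$ selects a copy whose head is on level $29$. The copy moves to level $31$ and is reversed. The vertex loses weight $0.70$, and its neighbor gains only $0.69$.

A copy $e$ \emph{blocks} a vertex $v$ if $v$ is its tail and $\ell(e)=\ell(v)+2$, or if $v$ is its head and $\ell(e)=\ell(v)+1$. These are the copies for which Invariant~\ref{inv:levels} would fail if $v$ moved down a level.

\begin{algorithm}[t]
\caption{Round of sign $-$ with quotas $a$}\label{alg:down}
\begin{algorithmic}[1]
\For{each $v$ with $a(v)>0$, in parallel}
\State Select a set $S_v$ of $a(v)$ copies that block $v$, or all such copies if there are fewer.
\EndFor
\For{each copy $e$ in $\bigcup_vS_v$, in parallel}
\State Decrease $\ell(e)$ by one. If the tail of $e$ did not select it, reverse $e$.
\EndFor
\For{each active $v$ with $|S_v|<a(v)$, in parallel}
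\State Decrease $\ell(v)$ by one.
\EndFor
\end{algorithmic}
\end{algorithm}

\myparagraph{Repair}
Algorithm~\ref{alg:repair} schedules the rounds. Its first phase restores the bounds $c_t$ that are large compared with $\beta$. Its second phase restores the remaining ones in increasing order of $t$. The index $t^*$ exists because $6\beta\le6Mn^2\le c_0$. It satisfies $t^*<R$ and $c_{t^*}<9\beta$.

\begin{algorithm}[t]
\caption{$\textsc{Repair}(\sigma,\beta)$}\label{alg:repair}
\begin{algorithmic}[1]
\For{$K/\delta$ iterations}\Comment{Phase 1}
\State Let $\tau$ be the largest $t\in\{0,\dots,R\}$ with $Q^\sigma(t)\ge\beta$, or $0$ if there is none.
\State Run a round with floor $\tau$ and any quotas satisfying \eqref{eq:quota} that sum to $\min(\beta,Q^\sigma(\tau))$.
\EndFor
\State Let $t^*$ be the largest $t$ with $c_t\ge6\beta$.
\For{$t=t^*,\dots,R-1$}\Comment{Phase 2}
\While{$X^\sigma(t+1)>c_{t+1}$}
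\State Run a round with floor $t$ and quotas $a(v)=(\lfloor r^\sigma(v)\rfloor-t)_+$.
\EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Efficiency Analysis}\label{sec:eff}

We first show that a round is legal, and then that it makes progress in proportion to its quotas.

\begin{lemma}\label{lem:legal}
A round preserves Invariant~\ref{inv:levels} and keeps all levels in their ranges. In a round of sign $+$, each vertex $u$ makes exactly $a(u)$ selections, where $a(u)$ is its initial quota.
\end{lemma}

\begin{proof}
Consider one pass of a round of sign $+$, and a selected copy $e$ with tail $u$ and head $v$. Before the pass $\ell(e)=\ell(u)$, so $\ell(v)\ge\ell(u)-1$. If $\ell(v)\ge\ell(u)$, the new level $\ell(u)+1$ is allowed for both endpoints. Otherwise $e$ is reversed, and its new level equals $\ell(v)+2=\ell(u)+1$. This is allowed for tail $v$ and head $u$.

A vertex that rises has selected all of its outgoing copies on its own level, and the copies it received in this pass are two levels above it. So the invariant survives the rise.

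Each selection lowers the load of the selecting vertex by at most $1$. By \eqref{eq:quota}, an active vertex $u$ therefore keeps $W(u)\ge C>0$ throughout the round. It is thus always the tail of a copy below level $K$, and so $\ell(u)<K$. Hence no copy is lifted above level $K$.

An active $u$ starts with at least $a(u)$ outgoing copies, on levels $\ell(u),\ell(u)+1,\ell(u)+2$, and no other vertex selects them while $u$ is their tail. If its quota were not used up in three passes, it would have selected each of them at least once. That is at least $a(u)$ selections, a contradiction.

Now consider a round of sign $-$. Active vertices have $r^-\ge1$, so their levels are at least $1$, and no level becomes negative. Below, $\ell$ denotes the levels before the round. Let $e$ have tail $u$ and head $v$.
\begin{itemize}
\item If neither endpoint selects $e$, then $e$ blocks no endpoint that descends, since a descending vertex selects all copies that block it.
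\item If $u$ selects $e$, it keeps its direction, and its new level is $\ell(u)+1\le\ell(v)$. This is allowed whether or not $u$ and $v$ descend.
\item If only $v$ selects $e$, it is reversed, and its new level is $\ell(v)$. This is allowed for the tail $v$ whether or not $v$ descends. The new level is at most $\ell(u)+1$. If $u$ descends, then $e$ did not block $u$, so the new level is at most $\ell(u)$. In both cases it is allowed for the head $u$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:progress}
Consider a round of sign $\sigma$ and floor $\tau$ whose quotas sum to $A$.
\begin{enumerate}
\item[(i)] For $0\le t\le\tau$, it decreases $X^\sigma(t)$ by at least $\delta A/K$.
\item[(ii)] For every $t\ge0$, it increases $X^\sigma(t)$ by at most $A$.
\item[(iii)] For every $t\ge0$, it does not increase $X^{-\sigma}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following inequality. If $g,h\ge0$, and either $g=0$ or $r-g\ge t$, then
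\begin{equation}\label{eq:move}
(r-g+h-t)_+\le(r-t)_+-g+h .
\end{equation}

\emph{Sign $+$.} Let $g(v)$ be the load that $v$ loses through its own selections, and let $h(v)$ be the load that it receives. Then $g(v)\le a(v)$, so $r^+(v)-g(v)\ge\tau$ whenever $g(v)>0$. Every selection lowers the total load by $1/K$, so $\sum_v(g(v)-h(v))=A/K$ by Lemma~\ref{lem:legal}. Summing \eqref{eq:move} over the vertices gives (i), and $\sum_vh(v)\le A$ gives (ii).

An active vertex ends with load at least $C$, and hence with $r^-\le0$. Any other vertex keeps its level and loses no load. This gives (iii).

\emph{Sign $-$.} We first change the copies and then the vertex levels. Let $g(v)$ be the load that $v$ gains, and let $h(v)$ be the load that it loses through reversals. A vertex gains only from copies that it selected, so $g(v)\le|S_v|\le a(v)$.

Each copy in $\bigcup_vS_v$ raises the total load by $1/K$ and is selected by at most two vertices. By \eqref{eq:move}, changing the copies lowers $X^-(t)$ by at least $\sum_v|S_v|/(2K)$ for each $t\le\tau$.

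At this point a vertex $v$ that is about to descend has $r^-(v)\ge\tau+d(v)$, where $d(v)=a(v)-|S_v|$. Also $d(v)\le a(v)\le C$, because underloads never exceed $C$. The descent either lowers $r^-(v)$ by $\delta C/K$ or, on reaching level $0$, sets it to $0$. So it lowers $(r^-(v)-t)_+$ by at least
\[
\min\big(d(v),\,\delta C/K\big)\ge\delta\,d(v)/K .
\]
A vertex that does not descend has $|S_v|=a(v)$. Adding the two contributions and using $\delta\le1/2$ gives (i).

Descents only lower $X^-(t)$, and $\sum_vh(v)\le A$, which gives (ii). An active vertex ends with load at most $C$, since $g(v)\le r^-(v)$, and any other vertex gains no load. This gives (iii).
\end{proof}

In the next two lemmas we drop the sign, and assume that $X(t)\le c_t+\beta$ for all $t\le R$ when \textsc{Repair} is called.

\begin{lemma}\label{lem:phase1}
After Phase 1, $X(t)\le c_t$ for all $t\le t^*$.
\end{lemma}

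\begin{proof}
We show by induction on $t\le t^*$ that $X(t)\le c_t+\beta$ before and after every round of the phase, and that $X(t)\le c_t$ at its end. Both claims hold for $t=0$, since $X(0)\le c_0$ always.

Let $t\ge1$, and call a round \emph{low} if its floor is less than $t$. Before a low round $Q(t)<\beta$, so $X(t+1)<\beta$ by \eqref{eq:XQ}. After it, $X(t+1)\le2\beta$ by Lemma~\ref{lem:progress}(ii). By convexity, the induction hypothesis and $c_t\ge6\beta$, the state after a low round satisfies
\[
X(t)\le\frac{X(t-1)+X(t+1)}2\le\frac{c_{t-1}+3\beta}2=\frac34c_t+\frac32\beta\le c_t .
\]

A round that is not low has floor at least $t\ge1$, so its quotas sum to exactly $\beta$. It lowers $X(t)$ by at least $\delta\beta/K$, by Lemma~\ref{lem:progress}(i). This proves the first claim, and also the second if some round is low. If no round is low, the $K/\delta$ rounds together lower $X(t)$ by at least $\beta$, which again proves the second claim.
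\end{proof}

\begin{lemma}\label{lem:phase2}
Iteration $t$ of Phase 2 runs $O(K)$ rounds, throughout which $Q(t)\le c_t$. After Phase 2, $X(t)\le c_t$ for all $t\le R$.
\end{lemma}

\begin{proof}
Suppose that $X(t')\le c_{t'}$ for all $t'\le t$ when iteration $t$ starts. For $t=t^*$ this is Lemma~\ref{lem:phase1}. Rounds with floor $t$ preserve these bounds, so $Q(t)\le X(t)\le c_t$ throughout.

The quotas of each round sum to $Q(t)\ge X(t+1)>\frac23c_t$. The round therefore lowers $X(t)$ by more than $2\delta c_t/(3K)$, and the loop stops after at most $3K/(2\delta)$ rounds. When it stops, $X(t+1)\le c_{t+1}$.
\end{proof}

By Lemma~\ref{lem:progress}(iii), neither of the two repairs worsens the profile of the other sign. So Invariant~\ref{inv:profile} holds after every batch.

\myparagraph{Data Structures}
We store sets as arrays with back pointers. Reading, inserting or deleting $s$ elements takes $O(s)$ work and $O(\log n)$ depth. Insertions append, and deletions fill their holes with surviving elements from the end of the array. To resize without amortization, we keep partial copies of twice and half the capacity, mirror every write, and copy $O(s)$ further entries during each operation.

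Each vertex stores its load and, for each level, one set of outgoing copies and one set of incoming copies. For each sign and each $j\in\{1,\dots,R+1\}$, a \emph{bucket} holds the vertices with $\min(\lfloor r^\sigma(v)\rfloor,R+1)=j$. We also store $Q^\sigma(R)$ and a bit mask of the nonempty buckets. The mask occupies $O(1)$ words, and its highest bit is found by table lookup. All numbers involved are rationals with $O(\log n)$ bits.

\begin{lemma}\label{lem:cost}
Given pointers to the deleted edges, the structure for one threshold processes a batch in $O(KM|\B|)$ work and $O(\log^3 n)$ depth. It uses $O(Mm+Kn)$ space.
\end{lemma}

\begin{proof}
A round with total quota $A$ touches $O(A)$ copies and vertices. We group the changes by the set, load or bucket that they affect, and apply each group at once. This takes $O(A+1)$ work and $O(\log n)$ depth. The updates of the batch itself are applied in the same way, in $O(\beta)$ work.

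In Phase 1, let $h$ be the index of the highest nonempty bucket. If there is none, the round is empty. Otherwise $Q(h-\beta)\ge\beta$ whenever $h\ge\beta$, so $\tau\ge h-\beta$. We have $Q(t-1)=Q(t)+|\{v:\lfloor r(v)\rfloor\ge t\}|$. The floor can therefore be found from $Q(R)$ and the sizes of the buckets $h,h-1,\dots,h-\beta$ by prefix sums.

To choose quotas, we read $\beta$ vertices from the buckets above $\tau$, or all of them if there are fewer. Their allowances in \eqref{eq:quota} sum to at least $\min(\beta,Q(\tau))$, and one more prefix sum truncates them to that total. So Phase 1 costs $O(K\beta)$ work.

In iteration $t$ of Phase 2 there are $O(1+\log c_t)$ buckets above $t$, and they hold at most $Q(t)\le c_t$ vertices. Since $c_t\ge1$, each loop test and each round costs $O(c_t)$ work. By Lemma~\ref{lem:phase2}, the phase costs $O(K\sum_{t\ge t^*}c_t)=O(K\beta)$.

There are $O(KR)=O(\log^2 n)$ rounds in all, which gives the depth. The space bound follows from the description of the data structures.
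\end{proof}

\myparagraph{Without Fetch-and-Add}
Grouping can be done by a randomized semisort~\cite{GSSB15}. One attempt on $s$ items succeeds within $O(s)$ work and $O(\log n)$ depth with probability at least $1/2$. We restart with fresh random bits whenever these limits are exceeded.

One structure makes $O(\log^2 n)$ grouping calls per batch. Each has $O(\beta)$ items, and their sizes sum to $O(K\beta)$. By the Chernoff bound for weighted sums of geometric variables, w.h.p.\ there are $O(\log^2 n)$ attempts, and their total work is $O(K\beta+\beta\log n)=O(K\beta)$. The randomness affects only the running time and the order inside groups, and our proofs hold for any order. So Lemma~\ref{lem:cost} holds w.h.p., even against an adaptive adversary.

\subsection{Estimating the Coreness and Orientation}\label{sec:estimate}

\begin{lemma}\label{lem:iscert}
Let $x_{uv}(u)$ be the fraction of the copies of $uv$ that have tail $u$. Between batches, these shares and the vertex levels form a $\theta$-certificate.
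\end{lemma}

\begin{proof}
The two shares of an edge sum to $1$, and (C2) follows from Invariant~\ref{inv:levels}. Invariant~\ref{inv:profile} gives $r^\pm(v)\le\delta C$ for all $v$.

If $\ell(v)\ge1$, then $Mx(v)\ge W(v)\ge(1-3\delta)C$, which is (C3). If $\ell(v)\le2L$, every copy with tail $v$ has level at most $2L+2=\delta K$, and so has weight at least $1-\delta$. Hence $(1-\delta)Mx(v)\le W(v)\le(1+\delta)C$, which implies (C4).
\end{proof}

\begin{lemma}\label{lem:cert}
In any $\theta$-certificate:
\begin{enumerate}
\item[(a)] a high vertex has coreness at least $(1-4\delta)\theta$;
\item[(b)] a vertex that is not high has coreness less than $2(1+6\delta)\theta$;
\item[(c)] if some vertex is high, then $\rho\ge(1-4\delta)\theta$;
\item[(d)] if no vertex is high, then $\rho\le(1+3\delta)\theta/(1-\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v$ be high, and suppose that $\kappa=k(v)<(1-4\delta)\theta$. The set $U=\{u:k(u)\le\kappa\}$ is a prefix of the peeling order. Let $U_j=\{u\in U:\ell(u)\ge j\}$, and fix $1\le j\le L$.

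By (C2), an edge with a positive share at a vertex of $U_j$ has its other endpoint either in $U_{j-1}$ or outside $U$. In both cases its earlier endpoint lies in $U_{j-1}$. There are thus at most $\kappa|U_{j-1}|$ such edges, and (C1) and (C3) give
\[
(1-3\delta)\theta\,|U_j|\le\kappa\,|U_{j-1}|\le(1-4\delta)\theta\,|U_{j-1}| .
\]
So $|U_{j-1}|\ge(1+\delta)|U_j|$. Since $v\in U_L$, we get $|U_0|\ge(1+\delta)^L>n$, a contradiction.

(b) Let $v$ not be high, and suppose that $\kappa=k(v)\ge2(1+6\delta)\theta$. Let $D_j$ be the set of vertices of the $\kappa$-core with level at most $j$, and fix $L-1\le j<2L$.

At least $\kappa|D_j|/2$ edges of the core meet $D_j$. By (C2), every positive share of such an edge belongs to a vertex of $D_{j+1}$. So (C1) and (C4) give
\[
(1-\delta)\kappa\,|D_j|/2\le(1+3\delta)\theta\,|D_{j+1}| .
\]
Since $(1-\delta)(1+6\delta)\ge(1+\delta)(1+3\delta)$, this yields $|D_{j+1}|\ge(1+\delta)|D_j|$. As $v\in D_{L-1}$, we get $|D_{2L}|>n$, a contradiction.

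(c) Let $Z_j$ be the set of all vertices of level at least $j$. For $1\le j\le L$, conditions (C1)--(C3) give $(1-3\delta)\theta|Z_j|\le|E(Z_{j-1})|\le\rho|Z_{j-1}|$. If $\rho<(1-4\delta)\theta$, we reach a contradiction as in (a).

(d) Here (C4) applies to every vertex, so $(1-\delta)|E(S)|\le(1+3\delta)\theta|S|$ for all $S$.
\end{proof}

\begin{definition}[Coreness Estimate]
Let $j(v)$ be the number of thresholds for which $v$ is high. Set $\kest(v)=(1-4\delta)\theta_{j(v)}$ if $j(v)\ge1$, and $\kest(v)=0$ otherwise.
\end{definition}

\begin{lemma}\label{lem:estimate}
These estimates are a one-sided $(2+\eps)$-approximation.
\end{lemma}

\begin{proof}
Let $j=j(v)$. By Lemma~\ref{lem:cert}(a), $v$ is not high for $\theta_N$, so $j<N$. Among $\theta_1,\dots,\theta_{j+1}$ there is a threshold for which $v$ is not high. Thus $k(v)<2(1+6\delta)\theta_{j+1}$. If $j=0$, this says that $k(v)<1$, so $k(v)=0=\kest(v)$.

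If $j\ge1$, then $v$ is high for some threshold that is at least $\theta_j$, so $k(v)\ge\kest(v)$. Moreover,
\[
\frac{k(v)}{\kest(v)}\le\frac{2(1+6\delta)(1+\delta)}{1-4\delta}\le2+40\delta\le2+\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the edge records in a batch-parallel balanced search tree~\cite{PVW83}. Sorting the batch and updating the tree takes $O(|\B|\log n)$ work and $O(\log^2 n)$ depth. The $N$ structures are then updated in parallel. Their multiplicities satisfy
\[
\sum_{i=1}^NM_i\le N+\frac{R+1}{\delta}\sum_{i=1}^N\frac1{\theta_i}=O(\log n).
\]
By Lemma~\ref{lem:cost}, the total work is $O(|\B|\log^2 n)$, the depth is $O(\log^3 n)$, and the space is $O(m\log n+n\log^2 n)$. Initialization creates $O(nK)$ empty sets in each structure.

Each structure lists, without repetition, the vertices whose level changed during the batch. We go through the structures one at a time and update $j(v)$ and $\kest(v)$ for the listed vertices in parallel. This stays within the bounds. Correctness follows from Lemmas~\ref{lem:iscert} and~\ref{lem:estimate}.
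\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Each structure counts its high vertices. It also counts, for each edge, the copies directed each way. After a batch we find the least $i$ for which no vertex is high for $\theta_i$. If $i=1$, then $\rho<1/2$ by Lemma~\ref{lem:cert}(d), and the graph has no edges. Otherwise, parts (c) and (d) give
\[
(1-4\delta)\theta_{i-1}\le\rho\le(1+6\delta)\theta_{i-1},
\]
so $(1-4\delta)\theta_{i-1}$ is a $(1+\eps)$-approximation of $\rho$.

Direct each edge out of the endpoint that has the larger share in structure $i$, breaking ties by index. By (C4), every out-degree is at most $2(1+3\delta)\theta_i\le(2+\eps)\rho$.
\end{proof}

\section{Logarithmic Work Without Amortization}\label{sec:log}

\subsection{Graphs of Bounded Degree}

Let the maximum degree be at most a constant $\Delta\ge1$. We stop the thresholds at the first one that is at least $2\Delta$, so there are $O(1)$ of them. Lemma~\ref{lem:estimate} still holds, with the same proof. It remains to maintain one $\theta$-certificate with $O(\log n)$ work per update. The procedure is a form of push-relabel~\cite{GT88} in which every relabeling absorbs some flow.

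Each edge now consists of $M=4\Delta K/\delta$ \emph{units}, divided between its endpoints. Let $Y(v)$ be the number of units that $v$ holds. An edge is \emph{open} at an endpoint that holds at least $K$ of its units. Vertices have levels in $\{0,\dots,K\}$.

\begin{invariant}[Open Edges]\label{inv:open}
If $uv$ is open at $u$, then $\ell(v)\ge\ell(u)-1$.
\end{invariant}

Let $T(v)=\lceil\theta M\rceil+\ell(v)$. The \emph{surplus} of $v$ is $(Y(v)-T(v))_+$ if $\ell(v)<K$, and $0$ otherwise. Its \emph{deficit} is $(T(v)-Y(v))_+$ if $\ell(v)>0$, and $0$ otherwise. Between batches, all surpluses and deficits will be zero.

To process a batch, we remove the deleted edges and give all units of each inserted edge to an endpoint of smaller or equal level. We then run \emph{up rounds} until no surplus is left, and \emph{down rounds} until no deficit is left. All decisions in a round use the state at its start.
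\begin{itemize}
\item In an up round, each vertex $v$ with surplus $p>0$ looks for an edge that is open at $v$ and leads to level $\ell(v)-1$. If there is one, $v$ passes $\min(p,K)$ units of that edge to the other endpoint. Otherwise $v$ rises one level.
\item In a down round, each vertex $v$ with deficit $q>0$ looks for an edge $uv$ that is open at $u$ and has $\ell(u)=\ell(v)+1$. If there is one, $v$ takes $\min(q,K)$ units of that edge from $u$. Otherwise $v$ descends one level.
\end{itemize}

\begin{lemma}\label{lem:openlegal}
Rounds preserve Invariant~\ref{inv:open}. Up rounds increase no deficit, and down rounds increase no surplus.
\end{lemma}

\begin{proof}
Units move only from an endpoint at which the edge is open to an endpoint exactly one level lower. Each edge carries at most one transfer per round, so all transfers are feasible. An edge can become open only at the receiver of a transfer. After the round the receiver is no higher than the giver, so the invariant holds at the receiver's end of that edge.

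Now consider an edge $uv$ that was already open at $u$. The invariant could fail only if $\ell(v)=\ell(u)-1$ and either $u$ rises or $v$ descends. The rules forbid both.

A vertex that acts in an up round ends with $Y\ge T$, and the other vertices only gain units. A vertex that acts in a down round ends with $Y\le T$, and the other vertices only lose units.
\end{proof}

\begin{lemma}\label{lem:packets}
For a batch $\B$, there are $O(K\log n)$ rounds, and the vertices act $O(K|\B|)$ times in total.
\end{lemma}

\begin{proof}
We treat the up rounds first. Say that a vertex with surplus $p$ holds $\pi(v)=\lceil p/K\rceil$ \emph{packets}, and let $\Pi=\sum_v\pi(v)$. Surpluses and deficits are $O(\Delta M)$, so no vertex holds more than some constant $D$ of packets. An insertion adds at most $M/K=O(1)$ packets, so initially $\Pi=O(|\B|)$.

View a round as all removals of units, then all deliveries, then all rises. A transfer removes exactly one packet from the giver and adds at most one to the receiver, which is one level lower. It does not increase the total surplus or $\Pi$, and it lowers $\Phi=\sum_v\pi(v)\ell(v)$ by at least $1$. A rise lowers the total surplus by at least $1$, does not increase $\Pi$, and raises $\Phi$ by at most $D$.

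In a state with $\Pi$ packets, the total surplus and $\Phi$ are each at most $K\Pi$. So at most $K\Pi$ rises and at most $(D+1)K\Pi$ transfers remain. This bounds the number of actions.

While at least $\Pi/2$ packets remain, each round has at least $\Pi/(2D)$ actions. The number of packets therefore halves within $O(K)$ rounds, and it reaches zero within $O(K\log n)$ rounds.

The down rounds are symmetric. We count packets of deficit, of which a deletion creates at most $2M/K$, and use $\Phi=\sum_v\pi(v)(K-\ell(v))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The batch is distributed to the vertices by sorting, in $O(|\B|\log n)$ work. An action scans $O(\Delta)$ edges. A vertex that acts in the next round of the same kind is in the closed neighborhood of a vertex that acted in this one. It is listed by the first such vertex, and it collects its changes by scanning its own edges. A round therefore takes work proportional to its number of actions, and $O(\log n)$ depth. Lemma~\ref{lem:packets} gives the work and depth bounds, and the space is $O(n)$.

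By Lemma~\ref{lem:openlegal}, no surplus or deficit is left after the batch. Let $x_{uv}(u)$ be the fraction of the units of $uv$ held by $u$ if the edge is open at $u$, and $0$ otherwise. Every edge is open at one endpoint at least, and $K\le\delta M$, so (C1) holds. Invariant~\ref{inv:open} is (C2).

A vertex holds fewer than $\Delta K\le\delta\theta M$ units on edges that are not open at it. If $\ell(v)\ge1$, then $Y(v)\ge\theta M$, which gives (C3). If $\ell(v)\le2L<K$, then $Y(v)\le\theta M+1+K\le(1+2\delta)\theta M$, which gives (C4). Lemma~\ref{lem:estimate} completes the proof.
\end{proof}

\subsection{Vertices of Large Coreness}

For a threshold of at least $(R+1)/\delta$, the structure of Section~\ref{sec:main} has $M=1$ and costs $O(\log n)$ work per update. We use edge sampling, which is known to preserve large coreness values~\cite{ELM18,GLM19}, so that an update reaches only $O(1)$ structures in expectation.

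\begin{proof}[Proof of Theorem~\ref{thm:large}]
Start the thresholds at $\theta_1=\lceil\gamma\delta^{-2}\ln n\rceil$, for a constant $\gamma$ large enough that $\theta_1\ge(R+1)/\delta$ and the Chernoff bounds below hold w.h.p. Continue them as in Section~\ref{sec:overview}.

When an edge is inserted, put it into a graph $G_i$ with probability $\theta_1/\theta_i$, independently for each $i$, and store the outcomes in its record. On each $G_i$, maintain a $\theta_1$-certificate. Since $\sum_i\theta_1/\theta_i=O(1)$, Lemma~\ref{lem:cost} gives $O(|\B|\log n)$ expected work for each batch.

Fix a batch and an index $i$. The adversary is oblivious, so $G_i$ is an independent sample of the current graph $G$. The following two statements hold w.h.p.
\begin{itemize}
\item Every vertex with $k(v)<(1-5\delta)\theta_i$ keeps in $G_i$ fewer than $(1-4\delta)\theta_1$ of its later neighbors in the peeling order of $G$. These vertices form a prefix of that order. So each has coreness less than $(1-4\delta)\theta_1$ in $G_i$, and none is high by Lemma~\ref{lem:cert}(a).
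\item Every vertex with $k(v)\ge2(1+8\delta)\theta_i$ keeps in $G_i$ at least $2(1+6\delta)\theta_1$ neighbors among such vertices. So all of them are high by Lemma~\ref{lem:cert}(b).
\end{itemize}

Let $j$ be the number of indices for which $v$ is high. Put $\kest(v)=(1-5\delta)\theta_j$, or $0$ if $j=0$. As in Lemma~\ref{lem:estimate}, we have $\kest(v)\le k(v)<2(1+8\delta)\theta_{j+1}$. If $k(v)\ge3\theta_1$, then $j\ge1$, and
\[
\frac{k(v)}{\kest(v)}\le\frac{2(1+8\delta)(1+\delta)}{1-5\delta}\le2+40\delta\le2+\eps .\qedhere
\]
\end{proof}

\section{Conclusion}

Coreness can be maintained within a one-sided factor $2+\eps$ using $O(\log^2 n)$ work per update in every batch and $O(\log^3 n)$ depth. When degrees are bounded, $O(\log n)$ work suffices, and it suffices in expectation for vertices of coreness $\Omega(\log n)$.

Whether $O(\log n)$ worst-case work is possible for all graphs and all vertices remains open. The case left by Theorems~\ref{thm:degree} and~\ref{thm:large} is small coreness in the presence of large degrees. There a vertex can hold much of its load on edges that are not open, and a packet leaving it has to split. To our knowledge, no worst-case bound below $O(\log^2 n)$ is known even for the sequential problem of keeping out-degree $O(c)$ under a given arboricity bound $c$~\cite{BBD26}.

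\end{document}
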